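\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Tfl}{T_{\mathrm{fl}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
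\DeclareMathOperator{\Tot}{Tot}
\title{\bf Limit stable objects on 3-folds with nef anticanonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toda defined counting invariants of limit stable objects on Calabi-Yau 3-folds, and identified them with stable pair invariants in two extreme chambers. We extend these invariants, with all descendent insertions, to smooth projective 3-folds with nef anticanonical class. These are exactly the 3-folds on which the obstruction theory of limit stable objects is always perfect. We prove a wall-crossing formula for every wall, and deduce that the stable pair invariants determine the invariants of every chamber. The main new case is a wall defined by curves of anticanonical degree zero. There the formula is explicit in the genus zero Gopakumar-Vafa invariants.
\end{abstract}

\section{Introduction}
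Our aim is to carry the counting theory of limit stable objects, developed by Toda~\cite{T1} for Calabi-Yau 3-folds, over to all 3-folds with nef anticanonical class. We prove a wall-crossing formula with arbitrary descendent insertions, and use it to compare limit stable objects with stable pairs in every chamber.

\subsection{Background}
Let $X$ be a smooth connected projective 3-fold over $\bC$ with canonical bundle $K$, and put $c_1=-K$. A class $\sigma=B+i\omega$ with $\omega$ ample defines a limit stability condition on perverse coherent sheaves. Let $\lL_n^{\sigma}(X,\beta)$ be the moduli space of $\sigma$-limit stable objects $E$ with
$$\det E=\oO_X,\qquad \ch(E)=(-1,0,\beta,n).$$
For Calabi-Yau $X$, Toda shows that this is a separated algebraic space of finite type, and that its weighted Euler characteristic satisfies
\begin{align}\label{toda}
L_{n,\beta}(k\omega+i\omega)=P_{n,\beta}\quad(k\ll0),\qquad
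L_{n,\beta}(k\omega+i\omega)=P_{-n,\beta}\quad(k\gg0);
\end{align}
see~\cite[Theorems 1.1, 1.2]{T1}. Here $P_{n,\beta}$ is the stable pair invariant of~\cite{PT}. The intermediate chambers are the subject of~\cite[Conjecture 1.3]{T1}.

The wall-crossing has since been worked out in two situations. On a Calabi-Yau 3-fold, Hall algebra methods give an exponential version of the conjectured formula~\cite{T2,Br,T3}. These methods need a symmetric obstruction theory. Karpov and Moreira~\cite[Theorem 2]{KM} prove a formula with descendents when $h^{p,0}(X)=0$ for $p>0$ and $c_1$ is strictly positive on every effective summand of $\beta$; see also Anderson and Joyce~\cite{AJ}. Their method needs the stacks of semistable objects to be quasi-smooth.

Both properties can fail once $\beta$ has summands of positive degree and of degree zero. This happens, for instance, on a weak Fano 3-fold with a flopping curve and on $K3\times\bP^1$. On a wall, $\Ext^3(E,E)_0$ is then non-zero, and it need not be dual to the infinitesimal automorphisms of $E$. Equivariant wall-crossing formulas for Calabi-Yau categories of dimension three and four are proved in~\cite{KLT,BKLT}. Our problem is related to the Calabi-Yau 4-fold $\Tot(K)$, but the moduli spaces on it are not compact, and the scaling action does not preserve its volume form.

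\subsection{Walls and descendents}
A \textit{class} is a pair $\alpha=(\beta,n)\in H^4(X,\bQ)\oplus H^6(X,\bQ)$ with $\beta$ effective or zero and $n+c_1\beta/2\in\mathbb{Z}$. We write $\beta'\le\beta$ if $\beta-\beta'$ is effective or zero. We fix an arbitrary effective $\beta_0$, and consider only classes with $\beta\le\beta_0$.

A class $\gamma=(\beta',n')$ with $\beta'\neq0$ defines the \textit{wall}
$$\{\theta\in H^2(X,\mathbb{R})\mid \theta\beta'=n'\}.$$
The walls are locally finite. We call $\theta$ \textit{generic} if it lies on no wall, and \textit{simple} if it lies on exactly one. Classes defining the same wall are proportional. So if $c_1$ is nef, a wall is either \textit{positive} ($c_1\beta'>0$) or \textit{$K$-trivial} ($c_1\beta'=0$). To $\sigma$ we attach
$$\theta(\sigma)=B'-\frac{3B'\omega^2}{\omega^3}\,\omega,\qquad B'=B-\frac{c_1}{4}.$$
For fixed $\omega$, the map $B\mapsto\theta(\sigma)$ is bijective. If $\theta=\theta(\sigma)$ is generic, then $\lL_n^{\sigma}(X,\beta)$ depends only on $\theta$, and we denote it by $\lL^{\theta}_{\alpha}$.

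A family $E$ on $X\times S$ has cohomology classes $\ch_j(\lambda)=\int_X\ch_j(E)\lambda\in H^*(S)$ for $\lambda\in H^*(X)$. A \textit{descendent} $D$ is a graded-commutative polynomial in the symbols $\ch_j(\lambda)$, and $D(E)$ is its value. Once $\alpha$ is fixed, symbols of degree $\le0$ are replaced by their numerical values. A \textit{functional of class $\alpha$} is a linear form on descendents which vanishes in large degree.

We write $\langle E,F\rangle$ for the $K$-class of the relative $\mathbf{R}\mathrm{Hom}$ of two families. By Riemann-Roch, its Chern classes are descendents of $E$ and $F$, and they make sense with any cohomology class in place of $\ch(F)$. Let $\fM'_{\gamma}$ be the stack of semistable sheaves of class $\gamma$ at a point of the wall (Definition~\ref{def:ss}), with universal sheaf $F$. For $b\in H_*(\fM'_{\gamma})$ and $w\in H^4(X)\oplus H^6(X)$, define
\begin{align*}
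(\ad_b a)(D)&=\Res\,(a\otimes b)\Big(D(E+Fz)\,e(\langle E,F\rangle z)\,e(\langle F,E\rangle z^{-1})\Big),\\
(\sS_{\gamma,w}a)(D)&=\Res\,a\Big(D(E+\gamma z)\sum_{j\ge0}(-1)^j j!\,\ch_j\langle E,w\rangle\,z^{-j-1}\Big).
\end{align*}
The notation $z$, $e$ and $\Res$ is explained in Paragraph~\ref{notation}. Both operators send a functional $a$ of class $\alpha$ to one of class $\alpha+\gamma$. Up to sign, the first is Joyce's Lie bracket~\cite{J}.

\subsection{Main results}
The first result tells us when the invariants exist.
\begin{thm}\label{main1}
The following conditions are equivalent.

(i) The class $c_1$ is nef.

(ii) We have $\Ext^3(E,E)_0=0$ for every $\beta_0$, every $\alpha$, every generic $\theta$ and every $E\in\lL^{\theta}_{\alpha}$.

When they hold, $\lL_{\alpha}^{\theta}$ is a proper algebraic space with a virtual class of dimension $c_1\beta$.
\end{thm}
Assume from now on that $c_1$ is nef, and set
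$$\sL^{\theta}_{\alpha}(D)=\int_{[\lL^{\theta}_{\alpha}]^{\mathrm{vir}}}D(E).$$
Let $\lambda=\sum t_i\lambda_i$, where $\lambda_i$ is a homogeneous basis of $H^*(X)$ and $t_i$ is a formal variable of the same parity. The connected primary invariants $L^{\circ}_{n,\beta}(\theta)$ are defined by
\begin{align}\label{conn}
\sum L^{\circ}_{n,\beta}(\theta)q^nv^{\beta}
=\log\sum\sL^{\theta}_{(\beta,n)}\big(e^{\ch_2(\lambda)}\big)q^nv^{\beta}.
\end{align}
We define $P^{\circ}_{n,\beta}$ from stable pairs in the same way. The next theorem extends (\ref{toda}) to all chambers.
\begin{thm}\label{main2}
Let $\theta$ be any generic point.

(i) The functional $\sL^{\theta}_{(\beta,n)}$ is obtained by a universal recursion from the descendent stable pair invariants in the curve classes $\beta'\le\beta$.

(ii) For $\beta\neq0$ we have
$$L^{\circ}_{n,\beta}(\theta)=P^{\circ}_{n,\beta}\quad(n<\theta\beta),\qquad
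L^{\circ}_{n,\beta}(\theta)=P^{\circ}_{-n,\beta}\quad(n>\theta\beta).$$
\end{thm}
It rests on the following wall-crossing formula. Fix a very ample class $H$, and put $\theta_{\pm}=\theta\pm\epsilon H$ for small $\epsilon>0$.
\begin{thm}\label{main3}
Let $\theta$ be simple. For every $\alpha$ we have
\begin{align}\label{wc}
\sL^{\theta_+}_{\alpha}=\sum_{m\ge0}\frac1{m!}
\sum_{\alpha_0+\gamma_1+\cdots+\gamma_m=\alpha}
\sN_{\gamma_1}\cdots\sN_{\gamma_m}\sL^{\theta_-}_{\alpha_0}.
\end{align}
Here the $\gamma_i$ run over the classes $\gamma=(\beta',n')$ defining the wall. The operators $\sN_{\gamma}$ do not depend on $\alpha$, and have the following form.

(i) On a positive wall, $\sN_{\gamma}=\ad_{b_{\gamma}}$ for some $b_{\gamma}\in H_2(\fM'_{\gamma})$.

(ii) On a $K$-trivial wall,
$$\sN_{\gamma}=(-1)^{n'}N_{n',\beta'}\,\sS_{\gamma,\gamma},\qquad
N_{n',\beta'}=\sum_{k\mid(n',\beta')}\frac{n_{0,\beta'/k}}{k^2},$$
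where $n_{0,\beta}$ is the genus zero Gopakumar-Vafa invariant.
\end{thm}
For $D=1$, the operator in (ii) is multiplication by $(-1)^{n'-1}n'N_{n',\beta'}$. This is the factor in~\cite[Conjecture 1.3]{T1}. For Calabi-Yau $X$ the theorems recover known formulas, and for Fano $X$ they correspond to those of~\cite{KM}. The new content is the mixed case, above all Theorem~\ref{main3}~(ii) when $c_1\beta>0$.

\begin{rmk}
We use nefness only on curves of class $\le\beta_0$, except in Lemma~\ref{hodge}, which is empty if $h^{1,0}=h^{2,0}=0$. So for such $X$, Theorems~\ref{main2} and~\ref{main3} hold as soon as $c_1\beta'\ge0$ for all effective $\beta'\le\beta_0$. This includes the setting of~\cite{KM}. When the obstruction theory is not perfect, we do not construct a substitute for the invariants.
\end{rmk}

The proof uses a master space~\cite{Th} with the auxiliary subspaces of Mochizuki~\cite{Mo}, in a form close to~\cite{NY,J}. It needs three further ingredients. We construct an exact framing functor for our complexes; the lack of one is noted in~\cite{KM}. We absorb $\Ext^3$ by adding a Higgs field, which makes the master space non-compact. Finally we prove a residue formula on this non-compact space (Proposition~\ref{residue}).

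\subsection{Notation and convention}\label{notation}
Homology and cohomology have rational coefficients. The letters $z$ and $t$ denote the weight one characters of two copies of $\bC^*$, and also their first Chern classes. Thus $Fz$ has Chern character $\ch(F)e^z$, and $\gamma z$ stands for $\gamma e^z$. For a $K$-class $\Xi$ we put $e(\Xi z^{k})=\sum_i(kz)^{\rk\Xi-i}c_i(\Xi)$, and $\Res$ is the coefficient of $z^{-1}$. A function on a complex space is \textit{smooth} if it is locally the restriction of a $C^{\infty}$ function on an ambient manifold.

\section{Limit stability}
\subsection{Objects of rank one}
This paragraph does not use nefness. Let $\mathcal{A}^p=\langle\Coh_{\ge2}(X)[1],\Coh_{\le1}(X)\rangle$ be the heart of~\cite{T1}. Subobjects and quotients are taken in $\mathcal{A}^p$. We call them \textit{subsheaves} and \textit{quotient sheaves} if they lie in $\Coh_{\le1}(X)$.

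A \textit{rank one object} is an $E\in\mathcal{A}^p$ such that $\mathcal{H}^{-1}(E)$ is the ideal of a subscheme $C$ with $\dim C\le1$. It is an iterated extension of $\oO_C$, $\oO_X[1]$ and $\mathcal{H}^0(E)$. The quotient by a subsheaf, and the kernel of a map onto a quotient sheaf, are again rank one objects. Put $\zeta_{\theta}=\ch_3-\theta\ch_2$.
\begin{defi}\label{def:ss}
A rank one object, or an object of $\Coh_{\le1}(X)$, is \textit{$\theta$-semistable} if $\zeta_{\theta}\le0$ on its subsheaves and $\zeta_{\theta}\ge0$ on its quotient sheaves. We write $\cC_{\theta}$ for the category of $\theta$-semistable sheaves.
\end{defi}
The category $\cC_{\theta}$ is abelian of finite length, and $\zeta_{\theta}$ vanishes on it. A rank one object is $\theta_+$-semistable if and only if it is $\theta$-semistable and has no non-zero quotient in $\cC_{\theta}$. For $\theta_-$ the same holds with subobjects.
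\begin{lem}\label{basic}
Rank one objects have the following properties.

(i) If $\theta(\sigma)$ is generic, the points of $\lL_n^{\sigma}(X,\beta)$ are the $\theta(\sigma)$-semistable objects of class $(\beta,n)$.

(ii) The functor $\mathbb{D}=\mathbf{R}\mathcal{H}om(-,\oO_X[2])$ exchanges $\theta$-semistable objects of class $(\beta,n)$ and $(-\theta)$-semistable objects of class $(\beta,-n)$.

(iii) The $\theta$-semistable objects with $\beta\le\beta_0$ form a bounded family, and semistability is open. On $(\theta+uH)$-semistable objects, $n$ has a lower bound independent of $u\ge0$.

(iv) For fixed $\alpha$ and $u\gg0$, the $(\theta+uH)$-semistable objects of class $\alpha$ are the stable pairs.
\end{lem}
\begin{proof}
The lemmas of~\cite{T1} quoted here do not use the triviality of $K$. The only change is that $\sqrt{\td_X}=1+c_1/4+\cdots$ replaces $B$ by $B'$ in the comparison of phases. So (i) follows from~\cite[Lemmas 3.2, 3.4, 3.8]{T1}. A semistable object has no zero dimensional subsheaf. For such objects it suffices to test saturated subsheaves and pure quotients, and $\mathbb{D}$ exchanges these~\cite[Lemma 2.17]{T1}. This gives (ii).

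We have $n=\ch_3(\oO_C)+\ch_3(\mathcal{H}^0E)$. The first term is bounded below~\cite[Lemma 3.10]{T1}, and the second is at least $(\theta+uH)\ch_2(\mathcal{H}^0E)$. This gives the lower bound in (iii). With (ii), it leaves finitely many classes for $\oO_C$ and $\mathcal{H}^0E$ when $\theta$ is fixed. The slopes of the quotients of $\mathcal{H}^0E$ are bounded below, so boundedness follows.

In a family, $\mathcal{H}^0$ commutes with base change. By Grothendieck's lemma, the locus with a destabilizing quotient is the image of finitely many projective Quot schemes, so it is closed. Having no zero dimensional subsheaf is an open condition, and on that locus $\mathbb{D}$ reduces subsheaves to quotients. This proves (iii).

For fixed $\alpha$, the number $\ch_3(\mathcal{H}^0E)$ is bounded above. So for $u\gg0$ a semistable $E$ has zero dimensional $\mathcal{H}^0E$, and is a stable pair~\cite[Lemma 4.5]{T1}. Conversely, the quotient sheaves of a stable pair are zero dimensional, and its subsheaves are pure with $\ch_3$ bounded above~\cite[Lemma 3.7]{T1}.
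\end{proof}

\subsection{Higgs fields}
A \textit{Higgs object} is a $\theta$-semistable $E$, of rank one or zero, with a map $\phi\colon E\to E\otimes K$ which vanishes at the generic point of $X$. In rank one this means that $\phi$ is trace-free, so the space of Higgs fields is $\Ext^3(E,E)_0^{\vee}$. A \textit{Higgs subsheaf} or \textit{Higgs quotient} is a non-zero subobject or quotient which lies in $\cC_{\theta}$ and is compatible with $\phi$.
\begin{lem}\label{image}
The image $I$ of $\phi$ lies in $\cC_{\theta}$, and $c_1\ch_2(I)=0$. In particular $\phi=0$ unless $\theta$ lies on a $K$-trivial wall.
\end{lem}
\begin{proof}
The sheaf $\mathcal{H}^{-1}(I)$ is torsion free of rank zero, so $I\in\Coh_{\le1}(X)$. Now $I$ is a quotient of $E$ and $I\otimes K^{-1}$ is a subsheaf. Hence
$$0\le\zeta_{\theta}(I)\le\zeta_{\theta}(I)+c_1\ch_2(I)=\zeta_{\theta}(I\otimes K^{-1})\le0.\qedhere$$
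\end{proof}
Let $\pi\colon\Tot(K)\to X$ be the projection and $\eta$ the tautological section. Put
$$\widetilde{E}=\mathrm{Cone}\big(\eta-\phi\colon\pi^*(E\otimes K^{-1})\to\pi^*E\big).$$
Then $\pi_*\widetilde{E}=E$, so the support of $\widetilde{E}$ is finite over $X$. Fix a Hermitian metric on $K$, and let $\rho>0$. If the support misses $\{|\eta|=\rho\}$, let $p_{\rho}$ be the projector of $E$ onto the summand supported in $\{|\eta|>\rho\}$. It commutes with $\phi$. Its image is a direct summand of rank zero, so it lies in $\cC_{\theta}$.

This construction works in families, also over non-reduced bases. The locus where $p_{\rho}$ is defined is open in the classical topology, and $p_{\rho}$ is holomorphic on it.
\begin{lem}\label{fitting}
If $\phi$ is nilpotent, then $E$ has a filtration by Higgs subsheaves such that $\phi$ vanishes on the graded pieces. Otherwise $p_{\rho}$ is defined and non-zero for all small $\rho$.
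\end{lem}
\begin{proof}
Tensoring by $K$ preserves the objects of $\cC_{\theta}$ supported on curves of $K$-degree zero. So the images $I_j$ of $\phi^j\colon E\otimes K^{-j}\to E$, for $j\ge1$, form a decreasing chain in $\cC_{\theta}$. It stabilizes at some $I_{\infty}$. If $I_{\infty}=0$, it is the required filtration.

In general $\phi$ maps $I_{\infty}\otimes K^{-1}$ onto $I_{\infty}$. These sheaves have the same class, so the map is an isomorphism. Hence $E=\ker\phi^j\oplus I_{\infty}$ for $j\gg0$. On $\Tot(K)$ the first summand is supported on the zero section, and the second has compact support disjoint from it.
\end{proof}

\subsection{A framing functor}
\begin{lem}\label{framing}
Take a bounded family of non-zero objects, each of which lies in $\Coh_{\le1}(X)$ or is a rank one object tensored by one of finitely many line bundles. There is a vector bundle $\pP$ such that, for every member $E$, the complex
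$$\Phi(E)=\mathbf{R}\Gamma(X,E\otimes\pP)$$
is a non-zero vector space in degree zero, and $\Phi(E)\otimes\pP^{\vee}\to\mathcal{H}^0(E)$ is surjective.
\end{lem}
\begin{proof}
By taking extensions, it is enough to treat a bounded family of sheaves $F\in\Coh_{\le1}(X)$ and finitely many shifted line bundles $L[1]$.

Let $g\colon X\to\bP^3$ be the finite flat map given by four general sections of $\oO(mH)$. On an integral curve, the sections of $\oO(mH)$ span a space of dimension $m'\ge m+1$. The quadruples of rank $\le2$ on that curve have codimension $2(m'-2)$. For $m\gg0$ this exceeds the dimension of the relevant Chow varieties. So no curve in the support of any $F$ maps into a line.

Let $\mathbb{G}$ be the Grassmannian of lines in $\bP^3$, and consider
$$X\stackrel{p}{\longleftarrow}\{(x,l)\mid g(x)\in l\}\stackrel{f}{\longrightarrow}\mathbb{G}.$$
Here $p$ is a $\bP^2$-bundle and $f$ is a flat family of curves. For $i,j>0$ put $\pP=p_*f^*\oO(j)\otimes g^*\oO(-i)$. Then
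$$\Phi(E)=\mathbf{R}\Gamma\big(\mathbb{G},\mathbf{R}f_*p^*(E\otimes g^*\oO(-i))\otimes\oO(j)\big).$$
For $E=F$ the direct image is a non-zero sheaf, since $f$ is finite on the support of $p^*F$. For $i\gg0$ the bundle $(g_*L)(-i)$ has no sections on any line. So for $E=L[1]$ the direct image is a non-zero vector bundle in degree zero. Serre vanishing gives the first claim for $j\gg0$.

We may include the sheaves $F(-H)$ in the family. Then $F\otimes\pP$ is $0$-regular, hence globally generated. As $\Phi(E)$ surjects onto $\Phi(\mathcal{H}^0E)$, the second claim follows.
\end{proof}
For a simple $\theta$, we choose $\pP$ for the family of all $\theta$-semistable objects with $\beta\le\beta_0$. For later use, we also require that $\pP\otimes L^{-1}$ works at $\theta+L$, for $L$ in a fixed set of line bundles spanning $\mathrm{NS}(X)_{\bQ}$. Write $r_{\alpha}$ and $r_{\gamma}$ for $\dim\Phi$ on rank one objects of class $\alpha$ and on sheaves of class $\gamma$.

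\section{Moduli spaces of limit stable objects}
In this section $\theta$ is simple.
\subsection{Stacks of semistable objects}
Let $\fM_{\alpha}$ be the stack of $\theta$-semistable rank one objects of class $\alpha$ with a trivialization of the determinant. Its automorphisms are those which are generically the identity.
\begin{lem}\label{stack}
The stack $\fM_{\alpha}$ has a separated good moduli space $M_{\alpha}$, and $\fM'_{\gamma}$ has a projective one $M'_{\gamma}$. Both stacks have the form $[R/G]$, where $R$ is quasi-affine, $G$ is a product of general linear groups, and $\Phi$ comes from a representation of $G$.
\end{lem}
\begin{proof}
Consider sheaves first. Without changing $\cC_{\theta}$ in our range of classes, we may assume $\theta\in\mathrm{NS}(X)_{\bQ}$. After twisting by a line bundle, $\theta+c_1/2$ is ample. Then $\theta$-semistability is Gieseker semistability for this polarization, and Simpson's construction applies~\cite{HL}.

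For rank one objects, tilt $\Coh(X)$ at $H$-slope zero. The resulting heart is noetherian~\cite[Lemma 3.2.4]{BMT} and open in families~\cite[Appendix]{AB}. The additive function $H^2\ch_1$ is non-negative on it. Hence a short exact sequence in it with a rank one object in the middle has one outer term in $\Coh_{\le1}(X)$. So $\theta$-semistability says that the additive function $\zeta_{\theta}+\zeta_{\theta}(\alpha)\ch_0$ is $\le0$ on subobjects. By~\cite[Theorem 7.23]{AHH}, a semistable locus of this kind has a separated good moduli space if it is open and quasi-compact. This holds by Lemma~\ref{basic}. Trivializing the determinant is an affine morphism, so $M_{\alpha}$ exists and is separated.

By Lemma~\ref{framing}, each $E$ is functorially the cone of a map $A\to\Phi(E)\otimes\pP^{\vee}$ with $A\in\Coh(X)$. Let $\mathfrak{Y}$ be the stack of triples $(A,V,A\to V\otimes\pP^{\vee})$, with $V$ a vector space, whose cone is given the structure of a point of $\fM_{\alpha}$. We have found a section of $\mathfrak{Y}\to\fM_{\alpha}$. It is affine, because both stacks have affine diagonal. Hence $\fM_{\alpha}$ is quasi-affine over a quasi-compact open substack of $\mathcal{C}oh(X)\times B\mathrm{GL}_{r_{\alpha}}$. The latter has the required form by the Quot scheme construction.
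\end{proof}
The stacks of Higgs objects $\widehat{\fM}_{\alpha}$ and $\widehat{\fM}'_{\gamma}$ are affine cones over these stacks. So they have separated good moduli spaces $\widehat{M}_{\alpha}\supset M_{\alpha}$ and $\widehat{M}'_{\gamma}\supset M'_{\gamma}$. The torus with character $t$ scales $\phi$, and its fixed points map to $M_{\alpha}$ and $M'_{\gamma}$. By Lemma~\ref{fitting}, so do all nilpotent Higgs objects.

\subsection{Framed objects and the master space}
Put $r=r_{\alpha}$. We use three kinds of moduli spaces.

For $0\le\ell\le r$, let $Q_{\ell}(\alpha)$ parameterize $(E,\phi)\in\widehat{\fM}_{\alpha}$ with an $\ell$-dimensional subspace $V\subset\Phi(E)$. We require $V\cap\Phi(F)=0$ for each Higgs subsheaf $F$, and that $V\to\Phi(F)$ is non-zero for each Higgs quotient $F$. By Lemma~\ref{image},
$$Q_0(\alpha)=\lL^{\theta_+}_{\alpha},\qquad Q_r(\alpha)=\lL^{\theta_-}_{\alpha}.$$

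Let $J_{\gamma}$ parameterize $(F,\phi)\in\widehat{\fM}'_{\gamma}$ with a vector in $\Phi(F)$ whose image in each Higgs quotient is non-zero.

For fixed $1\le\ell\le r$, the master space $Q$ parameterizes $(E,\phi)\in\widehat{\fM}_{\alpha}$, a flag $V'\subset V\subset\Phi(E)$ of dimensions $\ell-1$ and $\ell$, and a line $\tau=[x:y]$ in $V/V'\oplus\bC$. We require the following.
\begin{itemize}
\item[(a)] For each Higgs subsheaf $F$, we have $V'\cap\Phi(F)=0$. If $y=0$, then also $V\cap\Phi(F)=0$.
\item[(b)] For each Higgs quotient $F$, the map $V\to\Phi(F)$ is non-zero. If $x=0$, then $V'\to\Phi(F)$ is also non-zero.
\end{itemize}
\begin{lem}\label{git}
The spaces $Q_{\ell}(\alpha)$ and $Q$ are algebraic spaces, projective over $\widehat{M}_{\alpha}$. The space $J_{\gamma}$ is projective over $\widehat{M}'_{\gamma}$.
\end{lem}
\begin{proof}
\'Etale locally on its good moduli space, each Higgs stack is the quotient of an affine scheme by a reductive group~\cite{AHR}. So geometric invariant theory and the Hilbert-Mumford criterion apply to projective schemes over it. One-parameter subgroups correspond to filtrations compatible with $\phi$. The rank one graded piece has weight zero. So the steps of positive weight are Higgs subsheaves, and the other steps are kernels of Higgs quotients.

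For $Q$ we use the relatively ample $\bQ$-line bundle
$$\det\Phi\otimes(\det V')^{-r-1}\otimes(V/V')^{-1/2}\otimes\tau^{-r}.$$
The Hilbert-Mumford weight is a sum over the steps. Semistability therefore says that
$$(r+1)\dim V'_F+\tfrac12\dim(V/V')_F+r\dim\tau_F-\dim\Phi(F)$$
is $\le0$ on Higgs subsheaves and $\ge0$ on Higgs quotients. Here the subscript denotes the induced subspace or quotient space. For a subsheaf, $\tau_F\neq0$ exactly when $(V/V')_F\neq0$ and $y=0$. For a quotient, $\tau_F\neq0$ exactly when $(V/V')_F\neq0$ and $x\neq0$. As $1\le\dim\Phi(F)\le r$, the displayed number is never zero, and the conditions are (a) and (b).

So all semistable points are stable. Their automorphism groups are finite and open in affine spaces, hence trivial. For $Q_{\ell}(\alpha)$ use $\det\Phi\otimes(\det V)^{-r-1}$. For $J_{\gamma}$ use $\det\Phi\otimes\oO(r_{\gamma})$ on $\bP(\Phi)$; choosing a vector in the line removes the scalar automorphisms.
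\end{proof}
Let the torus with character $z$ act on $Q$ by scaling $y$.
\begin{lem}\label{fixed}
The fixed locus of this action is the disjoint union of:
\begin{itemize}
\item $\{y=0\}$, which is a $\bP^{\ell-1}$-bundle over $Q_{\ell}(\alpha)$;
\item $\{x=0\}$, which is a $\bP^{r-\ell}$-bundle over $Q_{\ell-1}(\alpha)$;
\item the spaces $Z_{\gamma}=Q_{\ell-1}(\alpha-\gamma)\times J_{\gamma}$, on which the universal object is $E''\oplus Fz$.
\end{itemize}
If $(E,\phi,V',V)$ has a non-zero direct summand of rank zero, then the point lies in some $Z_{\gamma}$, and that summand is indecomposable.
\end{lem}
\begin{proof}
The first two loci are read off from (a) and (b). At a fixed point with $xy\neq0$, the data $(E,\phi,V',V)$ acquire a non-trivial grading, so they have a summand $F$ of rank zero.

Any such summand is both a Higgs subsheaf and a Higgs quotient. By (a) and (b), $\Phi(F)$ meets $V'$ in zero and $V$ in a line, and $xy\neq0$. The same holds for each summand of $F$, so $F$ is indecomposable. Thus $E=E''\oplus F$ with $V'\subset\Phi(E'')$, and $x/y$ is a vector in $\Phi(F)$. For such data, (a) and (b) are the conditions defining $Q_{\ell-1}(\alpha-\gamma)$ and $J_{\gamma}$. The section $x/y$ shows that $F$ has weight one.
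\end{proof}

\subsection{Properness}
\begin{prop}\label{proper}
The spaces $\lL_{\alpha}^{\theta'}$ for generic $\theta'$, and the spaces $M_{\alpha}$, are proper.
\end{prop}
\begin{proof}
We use induction on $H\beta$. Move $\theta'$ inside its chamber so that the line $\theta'+uH$ meets the walls in simple points. For $u\gg0$ the moduli space is the projective scheme of stable pairs, by Lemma~\ref{basic} and~\cite[Theorem 2.7]{PT}.

Suppose that $\lL^{\theta_+}_{\alpha}$ is proper at a simple point $\theta$. Every point of $\fM_{\alpha}$ has a largest quotient in $\cC_{\theta}$, and the kernel is $\theta_+$-semistable. So $M_{\alpha}$ is covered by the images of the finitely many proper spaces $\lL^{\theta_+}_{\alpha-\gamma}\times M'_{\gamma}$, with $\gamma=0$ allowed. Being separated and of finite type, it is proper. By Lemma~\ref{git}, so is $\lL^{\theta_-}_{\alpha}$.
\end{proof}

\section{Counting invariants of limit stable objects}
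\subsection{Virtual classes}
The stacks $\fM_{\alpha}$ and $\fM'_{\gamma}$ have derived enhancements~\cite{STV}. These give obstruction theories whose tangent complexes $\bT$ are $\mathbf{R}\mathrm{Hom}(E,E)_0[1]$ and $\mathbf{R}\mathrm{Hom}(F,F)[1]$. Both have amplitude $[-1,2]$. On $\lL^{\theta}_{\alpha}$ with $\theta$ generic, the amplitude is $[0,1]$ by Lemma~\ref{image}, so there is a virtual class~\cite{BF}. With Proposition~\ref{proper}, this proves Theorem~\ref{main1} except for (ii)$\Rightarrow$(i), which is shown in Paragraph~\ref{nonnef}.

Let $\fM=[R/G]$ be one of these stacks, or a product of two. Resolve $\bT$ by vector bundles,
$$W^{-1}\to W^0\to W^1\stackrel{d}{\to}W^2.$$
By Serre duality, $\widehat{\fM}=\{d^{\vee}\phi=0\}\subset\Tot(W^{2\vee}t)$. The intrinsic normal cone~\cite{BF,AP} gives a $W^0$-invariant cone $\mathfrak{C}\subset\ker d$, which we place in $\Tot(W^1t^{-1})$.

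Choose a Hermitian metric on $W^1$, invariant under a maximal compact subgroup $G_c\subset G$. It gives an antilinear isomorphism $\sharp\colon W^{1\vee}\to W^1$. On $\mathfrak{C}\times_{\fM}\Tot(W^{2\vee}t)$, with points $(c,\phi)$, consider the section $c+(d^{\vee}\phi)^{\sharp}$ of $W^1t^{-1}$. Its two terms are orthogonal because $dc=0$. So its zero set is $\widehat{\fM}$, and the localized Euler class defines
\begin{align}\label{class}
[\widehat{\fM}]_t=(-1)^{\rk W^2}\,e\big(W^1t^{-1},c+(d^{\vee}\phi)^{\sharp}\big)\cap\big[\mathfrak{C}\times_{\fM}\Tot(W^{2\vee}t)\big].
\end{align}
This is a $G_c\times S^1$-equivariant Borel-Moore class of complex dimension $\rk\bT$. At $t=0$ the construction is modelled on those of~\cite{KL,BJ,OT}. Scaling the cone is what makes it equivariant.
\begin{lem}\label{indep}
The class (\ref{class}) does not depend on the metric or the resolution. It is compatible with products and with smooth pull-back. On $\lL^{\theta_{\pm}}_{\alpha}$ it specializes at $t=0$ to the virtual class.
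\end{lem}
\begin{proof}
The metrics form a convex set. Any two resolutions embed in a third, so it suffices to compare $W^{\bullet}\subset W'^{\bullet}$, where the quotient $A^{\bullet}$ is an acyclic complex of bundles. Split $W'^{\bullet}=W^{\bullet}\oplus A^{\bullet}$ continuously and equivariantly. The cone acquires the factor $\mathrm{im}(A^0\to A^1)$. The section acquires the real linear isomorphism $\mathrm{im}(A^0\to A^1)\oplus A^{2\vee}\to A^1$, which has degree $(-1)^{\rk A^2}$. So the class is unchanged. Cones and Euler classes are compatible with products and smooth pull-back. On $\lL^{\theta_{\pm}}_{\alpha}$ we may take $W^2=0$.
\end{proof}
Let $S$ be one of the spaces $Q_{\ell}(\alpha)$, $J_{\gamma}$, or a fixed locus of Lemma~\ref{fixed}. It is smooth over a Higgs stack, which for $Z_{\gamma}$ is $\widehat{\fM}_{\alpha-\gamma}\times\widehat{\fM}'_{\gamma}$. Let $[S]_t$ be the pull-back of (\ref{class}). The fixed locus of the $t$-action on $S$ is proper, so localization defines
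$$\int_{[S]_t}\colon H^*_{\bC^*}(S)\to\bQ[t,t^{-1}].$$
If a class lifts to equivariant cohomology with compact support, its integral is a polynomial in $t$. The constant term is then the non-equivariant integral of the lift.

\subsection{The residue formula}
Let $\Tfl$ be the bundle on $Q$ tangent to the variety of flags $V'\subset V$. Put $\nu=\bT+T_{\bP^1}$, where $T_{\bP^1}$ is tangent to the choice of $\tau$. On a fixed locus, the superscripts $f,+,-$ denote the parts of zero, positive and negative $z$-weight, and $m$ denotes the sum of the last two.
\begin{prop}\label{residue}
For every descendent $D$, we have
$$\sum_Z\int_{[Z]_t}e(\Tfl^f)\,\Res\frac{D(E)}{e(\nu^+)\,e(\nu^-t^{-1})}\ \in\ t\,\bQ[t],$$
where $Z$ runs over the fixed loci of Lemma~\ref{fixed}.
\end{prop}
\begin{proof}
We use only the unit circles of the two tori.

\medskip
\textit{Step 1: a section of $\Tfl$.}
The inverse image of $M_{\alpha}$ in $Q$ is compact, and contains all points with nilpotent $\phi$. Let $Q^c$ be an invariant compact neighborhood of it. By Lemma~\ref{fitting}, $Q$ is covered by the interior of $Q^c$ and the invariant open sets on which some $p_{\rho}$ is defined and non-zero. An invariant smooth partition of unity gives an endomorphism
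$$\sum_i\chi_i\,\Phi(p_{\rho_i}),\qquad\chi_i\ge0,$$
of $\Phi(E)$, which is non-zero outside $Q^c$. Let $\psi$ be the induced section of $\Tfl$, and $\Omega\subset Q$ its zero set.

Take $q\in\Omega\setminus Q^c$. Then $\phi\neq0$, so the wall is $K$-trivial. The projectors are nested, so each $\Phi(p_{\rho_i})$ with $\chi_i(q)>0$ is a polynomial in the endomorphism above. Hence it preserves $V'$ and $V$. By Lemma~\ref{fixed}, $q$ lies in some $Z_{\gamma}$, and all these projectors equal the projection of $E''\oplus F$ onto $F$.

This projector extends to every first order deformation of $(E,\phi)$. So the moving part $(T_qQ)^m$ of the Zariski tangent space is spanned by deformations of the flag. The invariant functions $\chi_i$ have zero derivative in these directions. Hence the derivative of $\psi$ acts on $\Tfl^+$ and $\Tfl^-$ by the scalars $\sum\chi_i(q)$ and $-\sum\chi_i(q)$, up to a common sign. We conclude:
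\begin{align}\label{end}
\nabla\psi\colon(T_qQ)^m\to\Tfl^m\ \text{ is a complex linear isomorphism, and }\ \rk\nu^m=c_1\beta'=0.
\end{align}

\medskip
\textit{Step 2: a global chart.}
Write $\fM_{\alpha}=[R/G]$. By Jouanolou's trick, there is an equivariant affine bundle $R'\to R$ with $R'$ affine. Embed $R'$ in a smooth affine $G$-variety $A$, with ideal $I$. Equivariant bundles on $R'$ are projective objects. So the obstruction theory pulls back to $R'$, where it is represented by a complex $T_A\to W^1\to W^2$ and a surjection $W^{1\vee}\to I/I^2$ which kills the image of $W^{2\vee}$.

Idempotents lift to henselizations. So, after replacing $A$ by an affine \'etale $G$-neighborhood of $R'$, the bundles $W^1$ and $W^2$ extend to $A$. Extend $d$, and lift the surjection to an invariant section $s$ of $W^1$. After shrinking $A$, the zero scheme of $s$ is $R'$. Now $d(s)\in I^2W^2$, so $d(s)=k(s,s)$ for an equivariant bilinear map $k$. Replacing $d$ by $d-k(s,-)$, we get $d(s)=0$ on all of $A$.

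Let $Y$ be the variety of triples $(V',V,\tau)$, and $\widetilde{A}=\Tot(W^{2\vee}t)\times Y$. On $\widetilde{A}$ consider the section
$$\xi=s+(d^{\vee}\phi)^{\sharp}$$
of $W^1$. It is invariant under $G_c$ and the $z$-circle. Its two terms are orthogonal, so its zero set is $\{s=0,\ d^{\vee}\phi=0\}$. This contains $\widetilde{Q}=Q\times_{\fM_{\alpha}}R'$ as an open subset. Differentiating $\langle s,d^{\vee}\phi\rangle=0$ twice shows that the two terms of $\nabla\xi$ are also orthogonal along $\widetilde{Q}$. Hence $\ker\nabla\xi$ is the Zariski tangent space of $\widetilde{Q}$.

The fibers of $\widetilde{Q}/G_c\to Q$ are products of an affine space with $G/G_c$. Choose a smooth section, equivariant for both circles. It identifies $\widetilde{Q}/G_c$ with a real vector bundle over $Q$. Extend the tautological section of this bundle equivariantly to a neighborhood in $\widetilde{A}/G_c$. Its zero set near $Q$ is an invariant manifold $U$, transverse to the fibers. After shrinking $U$, we have $Q=\{\xi=0\}\subset U$.

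The bundle $TU|_Q$ is the quotient of $T\widetilde{A}$ by the relative tangent bundle of $\widetilde{Q}\to Q$, so it is a complex bundle. Extend $\psi$ equivariantly to $U$, and put $\wW=W^1\oplus\Tfl$. In equivariant $K$-theory of $Q$,
\begin{align}\label{K}
TU-\wW=\nu-W^2+W^{2\vee}t.
\end{align}
Orient $U$ by $(-1)^{\rk W^2}$ times the complex orientation. Orient the fixed submanifold $U^f$ of the $z$-circle in the same way, using $\rk W^{2,f}$.

We claim that the Euler class of $(W^{1,f},\xi)$ on $U^f$ is $[Z]_t|_{t=0}$ along each $Z$. On a component of $Z$, the $z$-action is compensated by a cocharacter of $G$. The fixed part of $(A,W^1,W^2,s,d)$ under this cocharacter is a chart for the fixed obstruction theory, as in~\cite[Proposition 1]{GP}. For $Z_{\gamma}$ this is the obstruction theory of $\fM_{\alpha-\gamma}\times\fM'_{\gamma}$. Indeed the derived stack of graded objects $E''\oplus F$ is the product, after twisting $E''$ by $\det F$, which is trivial on the classical stack.

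In this chart, the graphs of $s/\epsilon$ lie in $\ker d$ and degenerate to the cone $\mathfrak{C}$. The section $c+(d^{\vee}\phi)^{\sharp}$ has the same zero set throughout the degeneration. So the Euler class of $\xi$ is the smooth pull-back of (\ref{class}) at $t=0$. Restricting to the transverse slice $U^f$ proves the claim.

\medskip
\textit{Step 3: Stokes' theorem.}
The section $\Sigma=(\xi,\psi)$ of $\wW$ has zero set $\Omega$. At a point of $\Omega\setminus Q^c$, the map
$$\nabla\Sigma\colon TU^m\to\wW^m$$
is injective by (\ref{end}) and Step 2. The two ranks agree by (\ref{end}) and (\ref{K}), so it is bijective.

We now argue as in~\cite{Ka}. Let $\widehat{U}$ be the real oriented blow-up of $U$ along $U^f$. In a tubular neighborhood of $U^f$, split $\wW=\wW^f\oplus\wW^m$, and divide $\Sigma^m$ by the distance to $U^f$. This gives an invariant section on $\widehat{U}$, equal to $(\Sigma^f,\nabla\Sigma^m)$ on the boundary. It has no zero over $\Omega\setminus Q^c$, so its zero set is compact.

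The $z$-circle acts on $\widehat{U}$ with finite stabilizers. By Stokes' theorem, the integral over $\partial\widehat{U}/S^1$ of $D(E)$ times the localized Euler class is zero. Let $\varpi$ be the projection of $S(TU^m)/S^1$ to $U^f$. By the claim in Step 2, the vanishing reads
\begin{align}\label{stokes}
\sum_Z\int_{[Z]_t|_{t=0}}e(\Tfl^f,\psi)\,\kappa_Z=0,\qquad
\kappa_Z=\varpi_*\big(e(\wW^m,\nabla\Sigma)D(E)\big)\in H^*_c(\Omega\cap Z).
\end{align}

\medskip
\textit{Step 4: evaluation of the boundary terms.}
The section $\xi$ is not invariant under the $t$-circle. Nevertheless, $\kappa_Z$ has an equivariant lift.

First replace $\nabla\psi$ by its complex linear part, using the linear homotopy. Outside $Q^c$ this does not change it on the kernel of $\nabla\xi$ in $TU^m$, by (\ref{end}). So $\nabla\Sigma$ stays bijective there, and $\kappa_Z$ is unchanged.

Next write $\nabla\xi=\delta_1+\delta_2^{\sharp}$, where
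$$\delta_1=\nabla s\colon TU\to W^1,\qquad\delta_2=\nabla(d^{\vee}\phi)\colon TU\to W^{1\vee}t.$$
The maps $\delta_1$, $\delta_2$ and $\nabla\psi$ are complex linear and equivariant for both circles. In particular $\delta_2$ gives equivariant maps
$$TU^+\to(W^{1,-}t^{-1})^{\vee},\qquad TU^-t^{-1}\to(W^{1,+})^{\vee}.$$
It follows that $\nabla\Sigma$ is equivariant for both circles as a map
$$TU^+\oplus TU^-t^{-1}\longrightarrow\wW^+\oplus\wW^-t^{-1}.$$
With these actions, the formula for $\kappa_Z$ defines a $t$-equivariant class with compact support.

Put $W=W^{2,+}+W^{2,-}t^{-1}$. By (\ref{K}), the source minus the target of the last map is $\nu^++\nu^-t^{-1}+W^{\vee}-W$. The factor $e(W^{\vee}-W)=(-1)^{\rk W}$ cancels the sign in the orientation of the normal bundle. The map $\varpi_*$ is division by the Euler class of the normal bundle, followed by $\Res$. So, forgetting supports, the lift of $\kappa_Z$ is
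$$\Res\frac{D(E)}{e(\nu^+)e(\nu^-t^{-1})}.$$
The section $\psi$ is $t$-invariant as well. Thus each integral in the proposition is a polynomial in $t$, and its constant term is the corresponding term of (\ref{stokes}).
\end{proof}

\subsection{The wall-crossing formula}
Let $T_{\mathrm{gr}}$ be the bundle on $Q_{\ell}(\alpha)$ tangent to the Grassmannian. A point of $Q_{\ell}(\alpha)$ has no direct summand of rank zero. So the construction of Step 1 gives an invariant section of $T_{\mathrm{gr}}$ with compact zero set. We may therefore define
$$a_{\ell}(\alpha)(D)=\int_{[Q_{\ell}(\alpha)]_t}e(T_{\mathrm{gr}})D(E)\,\Big|_{t=0}.$$
Then $a_0(\alpha)=\sL^{\theta_+}_{\alpha}$ and $a_r(\alpha)=\sL^{\theta_-}_{\alpha}$.

On $J_{\gamma}$, let $T_{\bP}$ be tangent to $\bP(\Phi(F))$, and write $\int_{\gamma}(-)=\int_{[J_{\gamma}]_t}e(T_{\bP})(-)$. The class $[J_{\gamma}]_t$ has dimension $r_{\gamma}$, and $T_{\bP}$ has rank $r_{\gamma}-1$. So $\int_{\gamma}$ maps classes of degree $2j$ to $\bQ t^{j-1}$, and classes of odd degree to zero. Define
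\begin{align}\label{J}
(\sJ_{\gamma}a)(D)=a\Big(\int_{\gamma}\Res D(E+Fz)\,e(\langle E,F\rangle z)\,e(\langle F,E\rangle z^{-1}t^{-1})\Big)\Big|_{t=0}.
\end{align}
To see that this makes sense, we need a vanishing result. Let $H^2_{\mathrm{tr}}\subset H^2(X)$ be the smallest rational Hodge substructure containing $H^{2,0}$, so that $H^2(X)=\mathrm{NS}(X)_{\bQ}\oplus H^2_{\mathrm{tr}}$.
\begin{lem}\label{hodge}
Let $F$ be a flat family of one dimensional sheaves with $c_1\beta'=0$ over a projective scheme $S$. Then $\int_X\ch_2(F)c_1\lambda=0$ for $\lambda\in H^1(X)\oplus H^2_{\mathrm{tr}}$.
\end{lem}
\begin{proof}
For $p=1,2$, this expression is a morphism of mixed Hodge structures $H^p(X)\to H^p(S)$. Its image is pure of weight $p$, so it injects into the cohomology of a resolution of $S$. We may thus assume that $S$ is smooth and connected of dimension $m\ge p$, and that $\lambda\in H^{p,0}$.

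The class $\ch_2(F)$ is a sum of classes of irreducible families of curves. Let $f\colon\mathcal{S}\to S$ be a resolution of one of them, and let $h$ be ample on $S$. As $c_1$ and $f^*h$ are nef, the Hermitian form
$$(\mu,\mu')\longmapsto i^{p^2}\int_{\mathcal{S}}\mu\,\overline{\mu'}\,c_1\,f^*h^{m-p}$$
on $H^{p,0}(\mathcal{S})$ is positive semidefinite. It vanishes on $f^*H^{p,0}(S)$, because $c_1$ has degree zero on the fibers. By the Cauchy-Schwarz inequality, $\int_Sf_*(c_1\lambda)\overline{\mu}h^{m-p}=0$ for all $\mu\in H^{p,0}(S)$. Hence $f_*(c_1\lambda)=0$.
\end{proof}
\begin{lem}\label{Jform}
The integral in (\ref{J}) has no pole at $t=0$. On a positive wall, $\sJ_{\gamma}=\ad_b$, where $b$ is the image of $e(T_{\bP})\cap[J_{\gamma}]_t|_{t=0}$. On a $K$-trivial wall,
$$\sJ_{\gamma}=(-1)^{n'}r_{\gamma}\,\sS_{\gamma,w_{\gamma}},\qquad
w_{\gamma}=\frac1{r_{\gamma}}\int_{\gamma}\ch(F)(1-e^{t-c_1})\Big|_{t=0}\in H^4(X)\oplus H^6(X),$$
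and $w_{\gamma}$ is orthogonal to $H^2_{\mathrm{tr}}$.
\end{lem}
\begin{proof}
On a positive wall $\phi=0$ and $J_{\gamma}$ is proper, so the claim is clear. On a $K$-trivial wall, Serre duality turns the product of the two Euler classes into
\begin{align}\label{exp}
(-1)^{n'}\exp\Big(\sum_{j\ge0}(-1)^jj!\,\ch_{j+1}\langle E,F-F\otimes Kt\rangle\,z^{-j-1}\Big).
\end{align}
Restrict $\ch(F)(1-e^{t-c_1})$ to the fixed locus $S$ of $J_{\gamma}$, and decompose it by degree in $H^*(S)[t]$. Note that $\ch_0(F)=\ch_1(F)=0$. The part of degree zero is $c_1\beta'=0$. The part of degree one vanishes by Lemma~\ref{hodge}. The part of degree two has coefficients in $H^4(X)\oplus H^6(X)$, and it is orthogonal to $H^2_{\mathrm{tr}}$ by the same lemma.

The constant term of the exponential in (\ref{exp}) has no residue. All other terms have degree at least two, so there is no pole. Only terms of degree exactly two survive at $t=0$. They come from the linear term of the exponential, multiplied by the degree zero part $D(E+\gamma z)$ of $D(E+Fz)$.
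\end{proof}
Let $\mathbf{1}$ be the functional of $\oO_X[1]$. This is the only semistable rank one object with $\beta=0$.
\begin{lem}\label{lie}
(i) The operators $\sS_{\gamma,w}$ commute with each other.

(ii) On a positive wall, the operators $\ad_b$ with $b\in\bigoplus_{\gamma}H_2(\fM'_{\gamma})$ form a Lie algebra. For fixed $\gamma$, the operator $\ad_b$ is determined by $\ad_b\mathbf{1}$.
\end{lem}
\begin{proof}
(i) The product of two classes in $H^{\ge4}(X)$ is zero. So $\langle E+\gamma'z',w\rangle=\langle E,w\rangle$, and the two residues are independent of each other.

(ii) The first claim is Joyce's Jacobi identity. The composites of $\ad_{b_1}$ and $\ad_{b_2}$ are the two iterated residues of one rational function, whose poles lie along $z_1=0$, $z_2=0$ and $z_1=z_2$. Their difference is given by the residue along $z_1=z_2$. It equals $\ad_b$, where
$$\int_b\mu=\Res\int_{b_1\times b_2}\mu(F_1z\oplus F_2)\,e(\langle F_2,F_1\rangle z)\,e(\langle F_1,F_2\rangle z^{-1}).$$

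For the second claim, put $h=\ch_3(H)/H\beta'$, so that $h(Fz)=h(F)+z$. Substituting $z-h(F)$ for $z$ does not change a residue. Hence $\ad_b$ depends only on the numbers $\int_bD_0(F)$, for descendents with $D_0(Fz)=D_0(F)$. The product of the Euler classes in $\ad_b$ is
\begin{align}\label{lead}
\pm z^{-c_1\beta'}\big(1+O(z^{-1})\big),
\end{align}
with a sign depending only on $\gamma$. Therefore $(\ad_b\mathbf{1})(D_0h^{c_1\beta'-1})=\pm\int_bD_0(F)$.
\end{proof}
\begin{prop}\label{prelim}
Formula (\ref{wc}) holds. On a positive wall $\sN_{\gamma}=\ad_{b_{\gamma}}$, and this operator does not depend on $\pP$. On a $K$-trivial wall $\sN_{\gamma}=(-1)^{n'}\sS_{\gamma,w_{\gamma}}$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{residue}. On $\{y=0\}$ and $\{x=0\}$, the class $\nu^m$ is a line bundle of weight $1$ and $-1$ respectively. Integrating $e(\Tfl)$ along the projective bundles gives the factors $\ell$ and $r-\ell+1$. On $Z_{\gamma}$ we have
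$$\Tfl^f=T_{\mathrm{gr}}\oplus T_{\bP},\qquad\nu^+=-\langle E'',F\rangle z,\qquad\nu^-=-\langle F,E''\rangle z^{-1}.$$
By Lemmas~\ref{indep} and~\ref{Jform}, we may integrate over $J_{\gamma}$ first and then put $t=0$ in each factor. We obtain
$$(r-\ell+1)\,a_{\ell-1}(\alpha)-\ell\,a_{\ell}(\alpha)=\sum_{\gamma}\sJ_{\gamma}\,a_{\ell-1}(\alpha-\gamma).$$
Put $\mathsf{A}_{\alpha}(u)=\sum_{\ell}a_{\ell}(\alpha)(1-u)^{\ell}u^{r_{\alpha}-\ell}$. Multiply the last identity by $(1-u)^{\ell-1}u^{r-\ell}$ and sum over $\ell$. As $r_{\alpha}=r_{\alpha-\gamma}+r_{\gamma}$, this gives
$$\frac{d}{du}\mathsf{A}_{\alpha}=\sum_{\gamma}u^{r_{\gamma}-1}\sJ_{\gamma}\mathsf{A}_{\alpha-\gamma},\qquad
\mathsf{A}_{\alpha}(0)=\sL_{\alpha}^{\theta_-},\quad\mathsf{A}_{\alpha}(1)=\sL_{\alpha}^{\theta_+}.$$
Since $\beta\le\beta_0$, the operators $\sJ_{\gamma}$ generate a nilpotent Lie algebra. So the solution operator is $\exp(\sum\sN_{\gamma})$, where $\sN_{\gamma}$ is $\sJ_{\gamma}/r_{\gamma}$ plus iterated commutators. Lemmas~\ref{Jform} and~\ref{lie} give the stated forms.

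Finally, (\ref{wc}) for $\alpha=\gamma$ expresses $\sN_{\gamma}\mathbf{1}$ through the functionals $\sL^{\theta_{\pm}}$ and the operators of smaller classes. By Lemma~\ref{lie}~(ii) and induction, $\sN_{\gamma}$ does not depend on $\pP$ on a positive wall.
\end{proof}

\subsection{Limit stable objects and stable pairs}
\begin{proof}[Proof of Theorem~\ref{main2}~(ii)]
For $D=e^{\ch_2(\lambda)}$, we have $D(E+Fz)=D(E)D(F)$, which does not involve $z$. So $\sN_{\gamma}$ multiplies the generating series in (\ref{conn}) by $c_{\gamma}q^{n'}v^{\beta'}$, where $c_{\gamma}$ is a series in the $t_i$. On a positive wall this follows from (\ref{lead}). On a $K$-trivial wall only the term $j=0$ of $\sS_{\gamma,w_{\gamma}}$ contributes, and
\begin{align}\label{c}
c_{\gamma}|_{\lambda=0}=(-1)^{n'-1}\int_Xw_{\gamma}\td_X.
\end{align}
Hence the logarithm jumps by $\sum c_{\gamma}q^{n'}v^{\beta'}$. It follows that $L^{\circ}_{n,\beta}(\theta)$ is constant on each side of the hyperplane $\theta\beta=n$.

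Replace $\theta$ by $\theta+uH$ with $u\to\infty$. By Lemma~\ref{basic}~(iii), a fixed coefficient of the logarithm involves a finite set of classes independent of $u$. By Lemma~\ref{basic}~(iv), it equals $P^{\circ}_{n,\beta}$ for $u\gg0$. The functor $\mathbb{D}$ preserves $\ch_2$ and the derived structure, so Lemma~\ref{basic}~(ii) gives the other side.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{main3}]
It remains to show that $w_{\gamma}=N_{n',\beta'}\gamma$. We use Pardon's Gromov-Witten/stable pair correspondence, which holds when $c_1$ is non-negative on the components of all the cycles involved~\cite[Theorem 1.7]{Pa}. Together with the Gopakumar-Vafa formula~\cite{IP} and its finiteness~\cite{DIW}, it gives
$$\sum_{c_1\beta=0}P^{\circ}_{n,\beta}|_{\lambda=0}\,q^nv^{\beta}
=\sum_{c_1\beta=0}\ \sum_{g\ge0,\,k\ge1}\frac{(-1)^{g-1}n_{g,\beta}}{k}\big((-q)^{k/2}-(-q)^{-k/2}\big)^{2g-2}v^{k\beta}.$$
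Here $\beta$ is taken modulo torsion, and for each $\beta$ only finitely many $n_{g,\beta}$ are non-zero. The terms with $g\ge1$ are Laurent polynomials invariant under $q\mapsto q^{-1}$. Expanding the terms with $g=0$, we find
\begin{align}\label{N}
(P^{\circ}_{n',\beta'}-P^{\circ}_{-n',\beta'})|_{\lambda=0}=(-1)^{n'-1}n'N_{n',\beta'}.
\end{align}
By Theorem~\ref{main2}~(ii), the left side is the jump (\ref{c}). So $\int_Xw_{\gamma}\td_X=n'N_{n',\beta'}$, for any admissible $\pP$.

Now tensor by one of the chosen line bundles $L$. This identifies $J_{\gamma}$ for $(\theta,\pP)$ with $J_{\gamma e^L}$ for $(\theta+L,\pP\otimes L^{-1})$, and gives $w_{\gamma e^L}=w_{\gamma}e^L$. Since $N_{n'+L\beta',\beta'}=N_{n',\beta'}$, subtracting the two identities yields
$$\int_Xw_{\gamma}L=N_{n',\beta'}\,L\beta'.$$
These $L$ span $\mathrm{NS}(X)_{\bQ}$, and both $w_{\gamma}$ and $\beta'$ are orthogonal to $H^2_{\mathrm{tr}}$. So the $H^4$-component of $w_{\gamma}$ is $N_{n',\beta'}\beta'$. As $c_1\beta'=0$, its $H^6$-component is then $n'N_{n',\beta'}$.
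\end{proof}
\begin{proof}[Proof of Theorem~\ref{main2}~(i)]
We may assume that the line $\theta+uH$ meets the walls in simple points. We determine all $\sN_{\gamma}$ and $\sL_{\alpha}$ along it by induction on $H\beta$. On $K$-trivial walls, $\sN_{\gamma}$ is given by (\ref{N}) and the periodicity of $N_{n',\beta'}$ in $n'$.

For $u\gg0$, the functional $\sL_{\alpha}^{\theta+uH}$ is that of stable pairs of class $(\beta,n)$. For $u\ll0$ it is that of stable pairs of class $(\beta,-n)$, composed with $\ch_j(\lambda)\mapsto(-1)^j\ch_j(\lambda)$. Their difference is the sum of finitely many jumps (\ref{wc}). By induction all terms of this sum are known, except $\sN_{\alpha}\mathbf{1}$ at the wall of $\alpha$ itself. So this term is determined too. If $c_1\beta>0$, it determines $\sN_{\alpha}$ by Lemma~\ref{lie}~(ii). Now all the jumps are known, and they give $\sL_{\alpha}$ in every chamber along the line.
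\end{proof}

\section{Examples}
\subsection{A flopping curve}
Let $C\subset X$ be a smooth rational curve with normal bundle $\oO_C(-1)^{\oplus2}$, and suppose that it is the only effective cycle in its class. Assume $2[C]\not\le\beta$, and cross the wall of $F=\oO_C(n'-1)$ with $n'>0$. Then $N_{n',[C]}=1$.

Suppose that $\mathbf{R}\mathrm{Hom}(E,F)[1]$ is a vector bundle $\mathcal{V}$ on $\lL_{\alpha-\gamma}^{\theta_-}$. It has rank $n'$; let $x_i$ be its Chern roots. Theorem~\ref{main3} becomes
$$\sL^{\theta_+}_{\alpha}(D)-\sL^{\theta_-}_{\alpha}(D)
=(-1)^{n'-1}\int_{[\lL_{\alpha-\gamma}^{\theta_-}]^{\mathrm{vir}}}\sum_{i=1}^{n'}D(E+Fz)\big|_{z=-x_i}.$$
This is the integral of $D$ over the bundle $\bP(\mathcal{V})$ of extensions of $E$ by $F$, against the Euler class of the relative cotangent bundle.

\subsection{The anticanonical class is not nef}\label{nonnef}
We finish the proof of Theorem~\ref{main1}. Let $C\subset X$ be an integral curve with $m=K\cdot C>0$, and let $p_1,p_2$ be distinct smooth points of $C$. Choose a smooth connected curve $C'\neq C$ through both points, and a line bundle $L$ on $C'$. Choose a line bundle $A_2$ on the normalization of $C$, and put $A_1=A_2\otimes K^{-1}(mp_1)$. Then $A_1$ and $A_2$ have the same degree. Glue $A_i$ to $L$ at $p_i$:
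$$F=\ker\big(A_1\oplus L\oplus A_2\to\oO_{p_1}\oplus\oO_{p_2}\big).$$
Let $\theta$ be the multiple of $H$ with $\zeta_{\theta}(F)=0$. Raising $\deg L$ by one lowers $\zeta_{\theta}(A_i)$ by $HC/H(2C+C')<1$. So we can arrange that $0<\zeta_{\theta}(A_i)<1$.

Let $0\neq F'\subsetneq F$. If $F'$ is generically zero on $C'$, it lies in $A_1(-p_1)\oplus A_2(-p_2)$, and $\zeta_{\theta}(F')<0$. Otherwise $F/F'$, modulo its zero dimensional part, is a quotient of $A_1\oplus A_2$, and $\zeta_{\theta}(F/F')>0$. Thus $F$ is a simple object of $\cC_{\theta}$. It has the non-zero Higgs field
$$\phi\colon F\to A_2\hookrightarrow A_1(-p_1)\otimes K\hookrightarrow F\otimes K.$$

Twist $F$ by a large multiple of $H$, and shift $\theta$ accordingly. Then there is a non-zero section $s$ with $\phi(s)=0$. The complex $E=(\oO_X\stackrel{s}{\to}F)$ is a non-split extension
$$0\to F\to E\to\oO_X[1]\to0.$$
The object $\oO_X[1]$ has no non-zero subsheaf or quotient sheaf. So $E$ is $\theta$-semistable, and a non-zero quotient in $\cC_{\theta}$ would split the extension. By Lemma~\ref{basic}~(i), $E$ is $\sigma$-limit stable whenever $\theta(\sigma)=\theta_+$. The composite
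$$E\twoheadrightarrow\mathrm{Coker}(s)\stackrel{\phi}{\longrightarrow}F\otimes K\hookrightarrow E\otimes K$$
is non-zero and trace-free. Hence $\Ext^3(E,E)_0\neq0$.\hfill$\square$

\end{document}
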